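\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}

\title{\textbf{Diffusive stability of Turing patterns\\ via wavenumber modulation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

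\begin{abstract}
We give a short proof of a theorem of Scheel and Wu: near a spectrally stable Turing pattern
of a reaction-diffusion system on the line, perturbations that are small in $L^1\cap L^\infty$
decay like $t^{-1/2}$. We compare the solution with a pattern whose phase and wavenumber are
both modulated. The remainder then decays at the integrable rate $t^{-5/4}$, and its equation,
which is semilinear, is solved by a single contraction. The proof needs no change of the
independent variable, no energy estimate, and no maximal regularity.
\end{abstract}

\section{Introduction}

Stationary, spatially periodic patterns are the best known outcome of Turing's instability
\cite{turing}. Their stability against perturbations of the same period is a classical matter.
The translates of the pattern form a curve of equilibria, the transverse directions decay
exponentially, and nearby solutions converge to a point on the curve \cite[\S5.1]{henry}. On the
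whole line, a pattern can be shifted by different amounts in different places. Such shifts
relax only diffusively, and the spectral gap is lost.

We study this situation for systems
\begin{equation}\label{e:rd}
u_t=Du_{xx}+f(u),\qquad x\in\R,\quad u\in\R^n,
\end{equation}
with $f$ smooth and $D$ diagonal and positive. According to linear theory, a localized
perturbation of a stable pattern $u_\star$ behaves like $\psi u_\star'$, where the local phase
$\psi$ solves a heat equation. This decay cannot absorb a general quadratic term, since all
positive solutions of $u_t=u_{xx}+u^2$ blow up \cite{fujita}. A stability proof must therefore
find some structure in the nonlinearity.

Schneider \cite{schneider} found it in Bloch space, for the Swift--Hohenberg equation, and
concluded by renormalization; see \cite{sssu} for wave trains in \eqref{e:rd}. Scheel and Wu
\cite{sw} transform \eqref{e:rd} into a quasilinear lattice system and use maximal regularity.
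The shortest proof known to us is due to Johnson and Zumbrun \cite{jz}; it is written for
$D=\mathrm{id}$ and also covers traveling waves. As in \cite{dsss}, they estimate
$u(t,x+\psi)-u_\star(x)$. The change of independent variable removes the undifferentiated phase
from the nonlinearity, but it makes the equation quasilinear. The lost derivatives are recovered
by a nonlinear damping estimate, and $\psi$ is defined by an implicit integral equation with its
own local existence theory. Later variants recover the derivatives from a second perturbation
variable \cite{drs,hjpr,derijk,zumbrun}, while keeping the quasilinear equation.

The more obvious unknown $w=u-u_\star(x+\psi)$ solves a semilinear equation, but its error terms
decay too slowly \cite[\S5.2]{zumbrun}. The heat equation rates
$\|\partial_x^m\psi\|_{L^2}\sim t^{-1/4-m/2}$ explain the failure and suggest a remedy.
\begin{itemize}
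\item[(i)] If only the phase is modulated, then $w\sim\psi_x$. The nonlinear term $\psi w$ has
size $t^{-1}$ in $L^1$, which is not integrable in time.
\item[(ii)] If the wavenumber is also adjusted to its local value $1+\psi_x$, then
$w\sim\psi_{xx}\sim t^{-5/4}$ in $L^2$, which is integrable by itself.
\end{itemize}
In case (ii), each nonlinear term contains a factor with integrable decay, and the other factor
only needs to be small. We are then back in the classical situation of a manifold of equilibria,
with $(1+t)^{-5/4}$ in place of an exponential.

The ansatz in (ii) has a history. It underlies \cite{dsss}, and it is known to give a better
remainder \cite{jnrz,derijk}. Closest to our approach, Alexopoulos and de Rijk \cite{adr1,adr2}
use a very similar remainder to control regularity, although their decay estimates still come
from the quasilinear equation. What seems to be new here is that, for Turing patterns, this
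ansatz yields the decay on its own.

We now fix the setting, which is that of \cite{sw}.

\begin{hypothesis}[\textbf{existence}]\label{h:1}
Equation \eqref{e:rd} has a smooth, even, $2\pi$-periodic equilibrium $u_\star$.
\end{hypothesis}

The perturbation $v=u-u_\star$ satisfies
\begin{equation}\label{e:v}
v_t=Dv_{xx}+f(u_\star+v)-f(u_\star),\qquad v(0)=v^0\in X:=L^1(\R)\cap L^\infty(\R).
\end{equation}
A solution on $[0,T]$ is a bounded function $v\in C([0,T],L^1)\cap C((0,T],L^\infty)$ that
satisfies the variation of constants formula. By Gronwall's inequality there is at most one.
The linearization is $A=D\partial_{xx}+f'(u_\star)$, and its Bloch operators on $\T=\R/2\pi\Z$ are
\[
B(\sigma)=D(\partial_x+\rmi\sigma)^2+f'(u_\star):H^2(\T)\to L^2(\T),
\qquad \sigma\in I:=[-\tfrac12,\tfrac12].
\]

\begin{hypothesis}[\textbf{spectral stability}]\label{h:2}
\leavevmode
\begin{itemize}
\item[(i)] For $\sigma\neq0$, the spectrum of $B(\sigma)$ lies in $\{\re\lambda<0\}$.
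\item[(ii)] The same is true of $B(0)$, except for an algebraically simple eigenvalue $0$ with
eigenfunction $u_\star'$.
\item[(iii)] The continuation of this eigenvalue is
$\lambda(\sigma)=-d\sigma^2+\rmO(|\sigma|^3)$, with $d>0$.
\end{itemize}
\end{hypothesis}

\begin{theorem}[\textbf{nonlinear stability} {\cite[Theorem 1]{sw}}]\label{t:1}
Under Hypotheses \ref{h:1} and \ref{h:2}, there exist $C,\varepsilon>0$ such that \eqref{e:v} has
a global solution whenever $\|v^0\|_X<\varepsilon$, and
\[
\|v(t)\|_{L^\infty}\le C(1+t)^{-1/2}\|v^0\|_X\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The proof has three ingredients. The first is the ansatz (ii), for which the structure of the
nonlinearity can be read off from the chain rule. The second is an explicit linear equation for
the phase, $\psi_t=\Pi w$, where $\Pi$ is a fixed low-pass filter. The idea of letting a phase
relax toward the solution is borrowed from work on stochastic fronts \cite{stannat,ks}. The third
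is the first-order expansion of the critical Bloch eigenfunction, which gives the rate $t^{-5/4}$.

Compared with \cite{jz}, this removes the quasilinear equation, the damping estimate, the implicit
phase, and the need to smooth the initial data. The cost is one use of the implicit function
theorem and one more Taylor coefficient. We rely on the evenness in Hypothesis~\ref{h:1}, and we do
not treat traveling waves. No result from the stability papers cited above is used.

Section~\ref{s:2} sets up the equations. The linear part is estimated for each Bloch wavenumber in
Section~\ref{s:3} and on the line in Section~\ref{s:4}. Section~\ref{s:5} proves the theorem. The
appendix records standard facts about Bloch operators.

\paragraph{Notation}
We write $(\cdot,\cdot)$ for the inner product in $\C^n$, linear in the first slot, and
$\langle\cdot,\cdot\rangle$ for the one in $L^2(\T)$. Besides $X$ we use
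$Y=L^2(\R)\cap L^\infty(\R)$. Both carry the sum of the two norms, so that
\begin{equation}\label{e:holder}
\|gh\|_X\le\|g\|_Y\|h\|_Y .
\end{equation}
Constants $C,c>0$ depend only on $D$, $f$, and $u_\star$.

\section{Normal form}\label{s:2}

We look for variables in which every nonlinear term contains a rapidly decaying factor. We first
construct the patterns with nearby wavenumbers and then modulate them.

\subsection{Turing patterns: continuation in the wavenumber}

\begin{lemma}[\textbf{family of patterns}]\label{l:family}
There are $\kappa>0$ and a smooth function $U(\xi;k)$, defined for $|k-1|<2\kappa$, even and
$2\pi$-periodic in $\xi$, such that
\begin{equation}\label{e:family}
k^2DU_{\xi\xi}+f(U)=0,\qquad U(\cdot\,;1)=u_\star .
\end{equation}
\end{lemma}

\begin{proof}
Consider $(k,U)\mapsto k^2DU_{\xi\xi}+f(U)$ as a map from $\R\times H^2_{\rm even}(\T)$ to
$L^2_{\rm even}(\T)$. Its derivative in $U$ at $(1,u_\star)$ is the restriction of $B(0)$, a compact
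perturbation of the isomorphism $D\partial_{\xi\xi}-1$. The restriction is injective because the
kernel of $B(0)$ is spanned by the odd function $u_\star'$. Hence it is invertible, and the implicit
function theorem applies. Joint smoothness in $(\xi,k)$ follows from the differential equation.
\end{proof}

Put $p=u_\star'$ and $q=U_k(\cdot\,;1)$. Then $p$ is odd, $q$ is even, and differentiating
\eqref{e:family} gives
\begin{equation}\label{e:pq}
Ap=0,\qquad Aq=-2Dp' .
\end{equation}

\subsection{Modulated system: slow and fast variables}

For a scalar phase $\psi(t,x)$ and a remainder $w(t,x)$, set
\begin{equation}\label{e:ansatz}
u=U(x+\psi;1+\psi_x)+w,\qquad V=\psi p+\psi_xq+w .
\end{equation}
Thus $V$ is the part of $u-u_\star$ that is linear in $(\psi,w)$. We group the unknowns into slow
and fast variables,
\[
a=(\psi,\psi_x),\qquad b=(w,\psi_{xx},\psi_{xxx},\psi_t,\psi_{xt}),\qquad
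z=(a,b),\quad |z|=|a|+|b| .
\]

\begin{lemma}[\textbf{semilinear normal form}]\label{l:nf}
There is a smooth matrix function $G(x,z)$, defined for $|z|\le\kappa$ and $2\pi$-periodic in $x$,
with $G(x,0)=0$ and the following property. If $\psi\in C^1([0,\infty),H^4)$, $w$ is measurable, and
$|z|\le\kappa$, then, in the sense of distributions,
\begin{equation}\label{e:identity}
u_t-Du_{xx}-f(u)=V_t-AV-N(x,z),\qquad\text{where } N(x,z):=G(x,z)\,b .
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $U$ and its partial derivatives at $(x+\psi;1+\psi_x)$. The chain rule and
\eqref{e:family} with $k=1+\psi_x$ give $Du_{xx}+f(u)-u_t=Dw_{xx}-w_t+R$, where
\begin{align*}
R={}&f(U+w)-f(U)+\psi_{xx}D\bigl(U_\xi+2(1+\psi_x)U_{\xi k}+\psi_{xx}U_{kk}\bigr)\\
&+\psi_{xxx}DU_k-\psi_tU_\xi-\psi_{xt}U_k .
\end{align*}
Since $f(U+w)-f(U)=\int_0^1f'(U+sw)\rmd s\;w$, every term contains a component of $b$ as a factor.
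Hence $R=M(x,z)b$ with $M$ smooth and periodic in $x$. At $z=0$ we have, by \eqref{e:pq},
\begin{align*}
M(x,0)b&=f'(u_\star)w+\psi_{xx}D(p+2q')+\psi_{xxx}Dq-\psi_tp-\psi_{xt}q\\
&=f'(u_\star)w+(A-\partial_t)(\psi p+\psi_xq).
\end{align*}
The claim follows with $G(x,z)=M(x,z)-M(x,0)$.
\end{proof}

Because $G$ is Lipschitz in $z$ and vanishes at $z=0$, we obtain from \eqref{e:holder} that
\begin{equation}\label{e:lip}
\|N(\cdot,z)-N(\cdot,\tilde z)\|_X\le
C\bigl(\|z-\tilde z\|_Y\|b\|_Y+\|\tilde z\|_Y\|b-\tilde b\|_Y\bigr)
\end{equation}
for all functions $z=(a,b)$ and $\tilde z=(\tilde a,\tilde b)$ in $Y$ with $|z|,|\tilde z|\le\kappa$.

We are still free to choose $\psi$. Let $\cP\subset L^2(\R)$ be the space of scalar functions whose
Fourier transform is supported in $I$. It is invariant under $\partial_x$, and
\begin{equation}\label{e:band}
\|\partial_x^m\psi\|_Y\le C\|\psi\|_{L^2}\qquad\text{for }\psi\in\cP,\ m\ge0 .
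\end{equation}
For vector-valued $g\in L^2(\R)$, let $\Pi g$ be the orthogonal projection of
$2\pi(g,p)/\langle p,p\rangle$ onto $\cP$. It is real if $g$ is real. The periodic functions
$2\pi(p,p)/\langle p,p\rangle$ and $(q,p)$ have means $1$ and $0$, and their other Fourier modes shift
frequencies out of $I$. Therefore $\Pi(\psi p+\psi_xq)=\psi$ for $\psi\in\cP$.

The system that we shall solve is
\begin{equation}\label{e:system}
\begin{cases}
V_t=AV+N(x,z), & V(0)=v^0,\\
\psi_t+\psi=\Pi V, & \psi(0)=0,
\end{cases}
\qquad\text{with } w=V-\psi p-\psi_xq .
\end{equation}
Its second equation says that $\psi_t=\Pi w$. In particular, $z(t)$ is a bounded linear function of
$(V(t),\psi(t))\in Y\times\cP$ with values in $Y$, and \eqref{e:band} gives
\begin{equation}\label{e:b}
\|b\|_Y\le C\bigl(\|w\|_Y+\|\psi_{xx}\|_{L^2}\bigr).
\end{equation}

\section{Linear Fourier-Bloch estimates}\label{s:3}

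For the heat equation, a factor $\sigma^2$ in Fourier space improves the decay by $t^{-1}$. We show
that $w$ carries such a factor.

Let $\eta=\check V(t,\sigma)$ be the Bloch transform of $V$, and let $\theta=\hat\psi(t,\sigma)$ be the
Fourier transform of $\psi$; see Section~\ref{ss:bloch}. For each $\sigma\in I$, the linear part of
\eqref{e:system} becomes
\begin{equation}\label{e:fiber}
\dot\eta=B(\sigma)\eta,\qquad \dot\theta+\theta=\ell(\eta),
\qquad\text{where }\ell(\eta):=\frac{\langle\eta,p\rangle}{\langle p,p\rangle},
\end{equation}
and $\check w=\eta-\theta\,(p+\rmi\sigma q)$. Note that $\ell(p)=1$ and $\ell(q)=0$.

\begin{proposition}[\textbf{Fourier-Bloch estimates}]\label{p:fiber}
For all $\sigma\in I$ and $t\ge0$, solutions of \eqref{e:fiber} satisfy
\[
|\theta(t)|\le CK\rme^{-c\sigma^2t},\qquad
\|\eta(t)-\theta(t)(p+\rmi\sigma q)\|_{H^1(\T)}\le CK\bigl(\sigma^2\rme^{-c\sigma^2t}+\rme^{-ct}\bigr),
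\]
where $K=\|\eta(0)\|_{H^1(\T)}+|\theta(0)|$.
\end{proposition}

\begin{proof}
We use the standard splitting of $\rme^{tB(\sigma)}$ in Lemma~\ref{l:split}, with its constants
$\sigma_0$ and $\gamma<1$. For $|\sigma|>\sigma_0$, $\eta$ is $\rmO(K\rme^{-\gamma t})$, hence so is
$\theta$, and we are done.

For $|\sigma|\le\sigma_0$, let $\varphi(\sigma)$ be the eigenfunction for $\lambda=\lambda(\sigma)$ with
$\ell(\varphi(\sigma))=1$. There is a number $\mu=\rmO(K)$ such that
\[
\eta(t)=\mu\rme^{\lambda t}\varphi(\sigma)+\rmO(K\rme^{-\gamma t}),\qquad\text{and hence}\qquad
\theta(t)=\frac{\mu\rme^{\lambda t}}{1+\lambda}+\rmO(K\rme^{-\gamma t}).
\]
Since $|\lambda|\le\frac12$ and $\re\lambda\le-\frac d2\sigma^2$, this gives the first estimate.

Next, differentiate $B(\sigma)\varphi=\lambda\varphi$ at $\sigma=0$. From $\lambda'(0)=0$ and
\eqref{e:pq} we get $B(0)\partial_\sigma\varphi(0)=-2\rmi Dp'=\rmi B(0)q$. So
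$\partial_\sigma\varphi(0)-\rmi q$ is a multiple of $p$, and it vanishes because $\ell$ annihilates it.
Thus $\varphi(\sigma)=p+\rmi\sigma q+\rmO(\sigma^2)$. In
\[
\eta(t)-\theta(t)(p+\rmi\sigma q)=\mu\rme^{\lambda t}
\Bigl[\varphi(\sigma)-\frac{p+\rmi\sigma q}{1+\lambda}\Bigr]+\rmO(K\rme^{-\gamma t}),
\]
the bracket is therefore $\rmO(\sigma^2)$, which proves the second estimate.
\end{proof}

\section{Linear estimates in physical space}\label{s:4}

The operator $A$ is a bounded perturbation of $D\partial_{xx}$. It therefore generates an analytic
semigroup on $L^1$, $L^2$, and $L^\infty$, strongly continuous on the first two, and its domain in
$L^1$ is $W^{2,1}$ \cite{henry,lunardi}. In particular,
\begin{equation}\label{e:short}
\sup_{0\le t\le1}\|\rme^{tA}g\|_X\le C\|g\|_X,\qquad \|\rme^{A}g\|_{W^{2,1}}\le C\|g\|_{L^1}.
\end{equation}

Let $\cF$ be the Banach space of continuous functions $F:(0,\infty)\to X$ for which the first of the
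following two norms is finite:
\begin{align*}
\|F\|_\cF&=\sup_{t>0}\,(1+t)^{5/4}\|F(t)\|_X,\\
\|z\|_Z&=\sup_{t>0}\,\Bigl[(1+t)^{1/4}\|a(t)\|_{L^2}+(1+t)^{1/2}\|a(t)\|_{L^\infty}
+(1+t)^{5/4}\|b(t)\|_Y\Bigr].
\end{align*}
Given $g\in X$ and $F\in\cF$, we solve \eqref{e:system} with $v^0$ and $N$ replaced by $g$ and $F$:
\begin{equation}\label{e:linear}
V(t)=\rme^{tA}g+\int_0^t\rme^{(t-s)A}F(s)\rmd s,\qquad
\psi(t)=\int_0^t\rme^{-(t-s)}\Pi V(s)\rmd s .
\end{equation}
Then $V\in C([0,\infty),L^1\cap L^2)\cap C((0,\infty),L^\infty)$ and $\psi\in C^1([0,\infty),\cP)$. The
associated function $z=z[g,F]$ is thus continuous from $(0,\infty)$ to $Y$, and it is linear in $(g,F)$.

\begin{proposition}[\textbf{linear decay}]\label{p:linear}
There is $C_1>0$ such that $\|z[g,F]\|_Z\le C_1\bigl(\|g\|_X+\|F\|_\cF\bigr)$.
\end{proposition}

\begin{proof}
First let $F=0$. For $t\le1$, the estimate follows from \eqref{e:short} and \eqref{e:band}. At $t=1$,
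\eqref{e:short} and \eqref{e:blochL1} give, uniformly in $\sigma$,
\[
\|\check V(1,\sigma)\|_{H^1(\T)}+|\hat\psi(1,\sigma)|
\le C\|V(1)\|_{W^{2,1}}+C\sup_{s\le1}\|V(s)\|_{L^1}\le C\|g\|_X .
\]
We apply Proposition~\ref{p:fiber} from this time on and integrate over $\sigma$. Parseval's
identity \eqref{e:parseval} yields, for $t\ge1$,
\begin{align*}
\|a(t)\|_{L^2}^2&\le C\|g\|_X^2\int_I\rme^{-2c\sigma^2(t-1)}\rmd\sigma\le Ct^{-1/2}\|g\|_X^2,\\
\|w(t)\|_{H^1}^2+\|\psi_{xx}(t)\|_{L^2}^2&\le
C\|g\|_X^2\int_I\bigl(\sigma^4\rme^{-2c\sigma^2(t-1)}+\rme^{-2c(t-1)}\bigr)\rmd\sigma
\le Ct^{-5/2}\|g\|_X^2 .
\end{align*}
Likewise, $\|a(t)\|_{L^\infty}\le C\int_I|\hat\psi(t,\sigma)|\rmd\sigma\le Ct^{-1/2}\|g\|_X$. Since
$H^1\subset Y$, \eqref{e:b} completes the case $F=0$.

For general $F$, \eqref{e:linear} and Fubini's theorem give
\[
z[g,F](t)=z[g,0](t)+\int_0^tz[F(s),0](t-s)\rmd s .
\]
It remains to use, with $\alpha=\frac14,\frac12,\frac54$, the inequality
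\[
\int_0^t(1+t-s)^{-\alpha}(1+s)^{-5/4}\rmd s\le C(1+t)^{-\alpha}.
\]
It holds because the integrand is at most $C(1+t)^{-\alpha}(1+s)^{-5/4}$ for $s\le t/2$, and at most
$C(1+t)^{-\alpha}(1+t-s)^{-5/4}$ for $s\ge t/2$.
\end{proof}

\section{Contraction and nonlinear stability}\label{s:5}

\begin{proof}[Proof of Theorem~\ref{t:1}]
We have $\|z(t)\|_Y\le\|z\|_Z$ and $\|b(t)\|_Y\le(1+t)^{-5/4}\|z\|_Z$. So \eqref{e:lip} provides $C_2>0$
such that, for $z,\tilde z\in C((0,\infty),Y)$ with $\|z\|_Z,\|\tilde z\|_Z\le\kappa$, the functions
$N(\cdot,z)$ and $N(\cdot,\tilde z)$ belong to $\cF$ and
\begin{equation}\label{e:quad}
\|N(\cdot,z)-N(\cdot,\tilde z)\|_\cF\le C_2\bigl(\|z\|_Z+\|\tilde z\|_Z\bigr)\|z-\tilde z\|_Z .
\end{equation}
Let $\rho=\|v^0\|_X<\varepsilon:=\min\{\kappa/(2C_1),\,1/(8C_1^2C_2)\}$, and consider the map
\[
F\longmapsto N\bigl(\cdot,z[v^0,F]\bigr)
\]
on the closed ball $\|F\|_\cF\le\rho$. By Proposition~\ref{p:linear}, on this ball
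\begin{equation}\label{e:zbound}
\|z[v^0,F]\|_Z\le2C_1\rho\le\kappa .
\end{equation}
By \eqref{e:quad}, the map takes values of norm at most $4C_1^2C_2\rho^2\le\rho$, and its Lipschitz
constant is at most $4C_1^2C_2\rho\le\frac12$. Its fixed point gives, through \eqref{e:linear}, a global
solution $(V,\psi)$ of \eqref{e:system} that satisfies \eqref{e:zbound}.

Define $u$ by \eqref{e:ansatz}, and let $v=u-u_\star$. Then $v(0)=v^0$ because $\psi(0)=0$. The difference
$v-V$ is a smooth function of $(x,a)$, periodic in $x$ and of order $|a|^2$, so it lies in
$C([0,\infty),X)$. Hence $v$ has the same continuity properties as $V$. Moreover $|v|\le C|a|+|w|$, and
\eqref{e:zbound} gives
\[
\|v(t)\|_{L^\infty}\le C(1+t)^{-1/2}\|v^0\|_X .
\]
By Lemma~\ref{l:nf}, $v$ satisfies \eqref{e:v} in the sense of distributions. Both $v$ and
$f(u_\star+v)-f(u_\star)$ lie in $C([0,\infty),L^2)$, so a Fourier transform in $x$ turns this equation
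into the variation of constants formula. Thus $v$ is the solution of \eqref{e:v}.
\end{proof}

\begin{remark}
The bound \eqref{e:zbound} also gives $\|v(t)\|_{L^2}\le C(1+t)^{-1/4}\|v^0\|_X$ and
\[
\|u(t)-U(x+\psi;1+\psi_x)\|_{L^2\cap L^\infty}\le C(1+t)^{-5/4}\|v^0\|_X .
\]
\end{remark}

\section{Appendix}

\subsection{Bloch wave decomposition}\label{ss:bloch}

We normalize the Fourier and Bloch transforms by
\[
\hat g(\sigma)=\frac1{2\pi}\int_\R\rme^{-\rmi\sigma x}g(x)\rmd x,\qquad
\check g(\sigma,x)=\sum_{j\in\Z}\rme^{-\rmi\sigma(x+2\pi j)}g(x+2\pi j).
\]
The Bloch transform is unitary from $L^2(\R)$ onto $L^2(I,L^2(\T))$, with inverse
$g(x)=\int_I\rme^{\rmi\sigma x}\check g(\sigma,x)\rmd\sigma$; see \cite[\S XIII.16]{rs}. It commutes with
multiplication by periodic functions and turns $\partial_x$ into $\partial_x+\rmi\sigma$. It therefore
turns $\rme^{tA}$ into $\rme^{tB(\sigma)}$, and
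\begin{equation}\label{e:parseval}
\|g\|_{L^2}^2=\int_I\|\check g(\sigma)\|_{L^2(\T)}^2\rmd\sigma,\qquad
\|g\|_{H^1}^2\le C\int_I\|\check g(\sigma)\|_{H^1(\T)}^2\rmd\sigma .
\end{equation}
The triangle inequality and the embedding $W^{2,1}(\T)\subset H^1(\T)$ give, for every $\sigma\in I$,
\begin{equation}\label{e:blochL1}
\|\check g(\sigma)\|_{L^1(\T)}\le\|g\|_{L^1},\qquad
\|\check g(\sigma)\|_{H^1(\T)}\le C\|g\|_{W^{2,1}} .
\end{equation}
The mean of $\check g(\sigma,\cdot)$ is $\hat g(\sigma)$, so that
$\widehat{\Pi g}(\sigma)=\ell(\check g(\sigma))$ on $I$. If $\psi\in\cP$ and $h$ is smooth and periodic, the
inversion formula shows that $\psi h$ has Bloch transform $\hat\psi(\sigma)h$.

\subsection{Spectral properties and analytic semigroups}

\begin{lemma}[\textbf{spectral splitting}]\label{l:split}
There are $\sigma_0\in(0,\frac12)$ and $\gamma\in(0,1)$ with the following properties. For
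$|\sigma|\le\sigma_0$, we have $|\lambda(\sigma)|\le\frac12$ and
$\re\lambda(\sigma)\le-\frac d2\sigma^2$, and $\lambda(\sigma)$ has an eigenfunction
$\varphi(\sigma)\in H^3(\T)$, analytic in $\sigma$, with $\varphi(0)=p$ and $\ell(\varphi(\sigma))=1$.
For each $\eta\in H^1(\T)$ there is $\mu\in\C$, with $|\mu|\le C\|\eta\|_{H^1}$, such that
\[
\|\rme^{tB(\sigma)}\eta-\mu\rme^{\lambda(\sigma)t}\varphi(\sigma)\|_{H^1}
\le C\rme^{-\gamma t}\|\eta\|_{H^1},\qquad t\ge0 .
\]
For $\sigma_0<|\sigma|\le\frac12$, the same estimate holds without the term containing $\mu$.
\end{lemma}

\begin{proof}
Regard $B(\sigma)$ as an operator in $H^1(\T)$ with domain $H^3(\T)$. It differs from the nonpositive
self-adjoint operator $D\partial_{xx}$ by a first-order operator that is polynomial in $\sigma$. Its
resolvent is therefore compact and analytic in $\sigma$, and a Neumann series gives $r\ge2$ such that
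\[
\|(\zeta-B(\sigma))^{-1}\|\le C|\zeta|^{-1}\quad\text{on }
S=\{|\zeta|\ge r,\ |\arg\zeta|\le\tfrac{3\pi}4\},\quad\text{uniformly in }\sigma\in I .
\]
This bounds $\rme^{tB(\sigma)}$ uniformly for $t\le1$. Generalized eigenfunctions are smooth, so
Hypothesis~\ref{h:2} applies in $H^1(\T)$ as well.

Let $S_\gamma=S\cup\{\re\zeta\ge-\gamma\}$, and note that $S_\gamma\setminus S$ is bounded. For small
$\gamma$, the only spectrum of $B(0)$ in $S_\gamma$ is the simple eigenvalue $0$. By analytic perturbation
theory \cite[Ch.~VII]{kato}, if $\sigma_0$ is small and $|\sigma|\le\sigma_0$, then the only spectrum of
$B(\sigma)$ in $S_\gamma$ is $\lambda(\sigma)$. Its spectral projection $P(\sigma)$ is analytic and has rank
one. By Hypothesis~\ref{h:2}(iii), we may assume that $|\lambda(\sigma)|\le\gamma/2$ and
$\re\lambda(\sigma)\le-\frac d2\sigma^2$. By continuity, the resolvent is uniformly bounded on
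$\partial S_\gamma$. Hence, for $t\ge1$,
\[
\rme^{tB(\sigma)}-\rme^{\lambda(\sigma)t}P(\sigma)
=\frac1{2\pi\rmi}\int_{\partial S_\gamma}\rme^{\zeta t}(\zeta-B(\sigma))^{-1}\rmd\zeta
=\rmO(\rme^{-\gamma t}).
\]
Take $\varphi(\sigma)=P(\sigma)p/\ell(P(\sigma)p)$ and $\mu=\ell(P(\sigma)\eta)$.

For $\sigma_0\le|\sigma|\le\frac12$, Hypothesis~\ref{h:2}(i) and compactness give $\gamma'\in(0,\gamma]$
such that $S_{\gamma'}$ contains no spectrum. The same integral, taken over $\partial S_{\gamma'}$, shows that
$\rme^{tB(\sigma)}=\rmO(\rme^{-\gamma't})$. Finally, replace $\gamma$ by $\gamma'$.
\end{proof}

\end{document}
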